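# Intrinsic length and plateau statistics of characteristic Lyapunov vectors in a random-multiplier lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spatial structure of characteristic Lyapunov vectors (LVs) is studied analytically on a ring of $L$ coupled sites with inverse-gamma multipliers. We prove that on a window of $r\le L/n$ sites the $n$th LV is proportional to the first one, within a fixed tolerance, except with probability of order $\sqrt{rn/L}$. At longer distances the large fluctuations of its logarithm decouple from the first LV. The plateaus on which the two vectors agree have a power-law length distribution with exponent $3/2$, a cut-off of order $L/n$, and a mean length of order $\sqrt{L/n}$. All bounds are uniform in $n$ and $L$. These exponents had previously been estimated only by simulation.

---

Lyapunov exponents (LEs) give the growth rates of perturbations in a chaotic system, and characteristic LVs give the corresponding directions [1]. In many extended systems the logarithm of the first LV is a Kardar-Parisi-Zhang (KPZ) surface [2]. The other LVs are harder to describe, because they change sign and depend on both the past and the future.

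Szendro, Pazó, Rodríguez and López [3] found numerically that the $n$th LV surface consists of pieces of the first one. They measured a plateau-length distribution $l^{-\gamma}$ with $\gamma=1.28\pm0.10$. The cut-off, the mean plateau length and the crossover length grew as powers of $L/(n-1/2)$, with exponents $\chi=1.29\pm0.2$, $0.75\pm0.2$ and $\theta=0.9\pm0.1$. Later simulations found piecewise copies in flows, stochastic equations and delayed systems [4], and related the long-wavelength behavior to directed polymers [5]. The theory of non-crossing polymers deals with sums of LEs [6] and with stationary states on the infinite line [7]. To our knowledge, none of the exponents above has been derived in any model.

In this paper we derive them for a solvable lattice. The plateau exponent is $3/2$, the cut-off and crossover lengths are of order $L/n$, and the mean plateau length is only of order $\sqrt{L/n}$. The idea of squeezing a profile between two tilted stationary profiles comes from last-passage percolation [8], and differences of positive solutions are known to resemble Brownian local time [9]. Those arguments rely on positivity. We replace it by a maximum principle on the intervals where an LV keeps its sign.

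We consider a ring with an odd number $L\ge3$ of sites and the dynamics
$$
w_i(t+1)=\frac{w_i(t)+w_{i-1}(t)}{a_i(t)},\tag{1}
$$
where the $a_i(t)$ are independent gamma variables of shape $2\alpha>0$. This is the tangent equation of the coupled-map lattice of Ref. [3] at coupling $\epsilon=1/2$, with the slopes $f'$ replaced by independent multipliers $2/a$. To see this, set $w=f'\delta u$ on one of the two decoupled sublattices and move the frame by half a spacing per step. Equation (1) is also the log-gamma polymer [10]. Its law is invariant under translations and under the reflection $w_i(t)\mapsto w_{t-i}(t)$.

Below, $C$ and $c$ are positive constants that do not depend on $n$, $L$ or any length. We write $\asymp$ for equality up to such constants, $\|\cdot\|$ for the maximum norm, and $\|\cdot\|_4$ for the $L^4$ norm of a random variable.

***Lyapunov vectors.–*** One step of (1) is the matrix $T=\mathrm{diag}(1/a_i)(1+S)$, with $S$ the cyclic shift. Since $L$ is odd, $1+S$ is invertible, and all entries of its inverse are $\pm1/2$.

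We use two standard facts [11] about products of independent, identically distributed matrices with $\mathbb E\ln^+\|T^{\pm1}\|<\infty$ whose support generates a Zariski-dense subgroup of $GL_L(\mathbb R)$. First, the LEs are distinct. Second, the Plücker vector of the span of the first $n$ backward (or forward) LVs lies in any given hyperplane with probability zero.

The density assumption holds here. The Zariski closure contains the invertible diagonal matrices and $1+S$. Conjugating the $k$th diagonal matrix unit by $1+S$ gives a matrix with no zero in row $k$. Decomposing it under the diagonal group puts every matrix unit of that row in the Lie algebra.

Thus $\lambda_1>\dots>\lambda_L$. Up to a factor, the characteristic LV $g_n$ is the only solution of (1), defined at all times, such that
$$
\limsup_{t\to\infty}t^{-1}\ln\|w(\pm t)\|\le\pm\lambda_n .\tag{2}
$$
It spans the line of the $n$-dimensional backward space that is orthogonal to the $(n-1)$-dimensional forward space. These two spaces are independent, and each component of $g_n$ is bilinear in their Plücker vectors. Hence, almost surely, no component vanishes.

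The following count was observed numerically in the first paper of Ref. [4]. Its proof is the usual Sturm argument [12].

**Lemma 1.** *The vector $g_n$ has exactly $m=2\lfloor n/2\rfloor$ sign changes around the ring.*

*Proof.* The number of sign changes, ignoring zeros, cannot increase under (1). For $g_n$ it is stationary and ergodic, so it equals a constant $m_n$. Along suitable times $t\to+\infty$, a combination of LVs has the strict signs of its term of smallest index. Along suitable times $t\to-\infty$, it has those of its term of largest index. Hence $m_n$ is nondecreasing in $n$.

Suppose $m_j=m_{j+1}=m_{j+2}$. Some nonzero combination of these three vectors vanishes at two adjacent sites at $t=0$, and it has $m_j$ sign changes at all times. A small perturbation of it has $m_j+2$ sign changes at $t=0$ and still $m_j$ at an earlier time, which is impossible. The same argument with a single zero excludes $m_1=m_2=0$. The $L$ numbers $m_n$ are even and at most $L-1$, so $m_n=2\lfloor n/2\rfloor$. ∎

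***Surfaces and plateaus.–*** Fix $n\ge2$ and $t=0$, and define
$$
h_n=\ln|g_n|,\qquad \eta_n=h_n-h_1,\qquad \ell=L/n .
$$
Bond $i$ joins sites $i-1$ and $i$. It is a *node* if $g_n$ changes sign across it. Given a tolerance $\delta$, it is a *wall* if it is a node or if $|\eta_n(i)-\eta_n(i-1)|>\delta$. A *plateau* is the stretch between consecutive walls.

Let $\Pi(r)$ be the probability that one of the bonds $1,\dots,r$ is a wall. Let $\nu(r)$ be the expected number, per site, of plateaus of length at least $r$. Then $\nu(r)/\nu(1)$ is the fraction of such plateaus, and $1/\nu(1)$ is the mean plateau length.

**Theorem.** *For every $\alpha>0$ there is $\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$, all odd $L\ge3$ and all $2\le n\le L$. The constants depend only on $\alpha$ and $\delta$.*

*(a) Let $1\le r\le\ell$. With probability at least $1-C\sqrt{r/\ell}$, the bonds $1,\dots,r$ contain no node and the total variation of $\eta_n$ across them is at most $\delta$. This is sharp:*
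$$
\Pi(r)\asymp\sqrt{r/\ell}.
$$

*(b) The plateau lengths satisfy*
$$
\frac{\nu(r)}{\nu(1)}\asymp r^{-1/2}\quad(1\le r\le c\ell),\qquad
\frac{\nu(r)}{\nu(1)}\le\frac{C\sqrt\ell}{r}\quad(r\ge1),\qquad
\frac1{\nu(1)}\asymp\sqrt\ell .
$$

*(c) Let $F$ be 1-Lipschitz, let $G$ be any measurable function of the direction of $g_1$, and let $|F|,|G|\le1$. For every $r$ and every $y\ge\sqrt\ell$,*
$$
\left|\mathrm{Cov}\!\left[F\!\left(\frac{h_n(r)-h_n(0)}{y}\right),G\right]\right|\le C\left(\frac{\sqrt\ell}{y}\right)^{1/3}+\frac C{\sqrt\ell}.
$$
*Moreover, if $\ell\ge C$ and $C\ell\le r\le L/2$, then $|\eta_n(r)-\eta_n(0)|>c\sqrt r$ with probability at least $3/8$.*

We will see that $h_1$ is a random-walk bridge. By (a), $h_n$ is therefore Brownian on the scales $1\ll r\ll\ell$, where it copies $h_1$. By (c) with $y=\sqrt r$, it is asymptotically independent of $h_1$ on the KPZ scale when $r\gg\ell\gg1$. By (b), $\gamma=3/2$, and this power law holds up to $c\ell$ and fails beyond a large multiple of $\ell$.

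***Dual lattice.–*** Let $s_*=\min(\alpha/2,1)$ and $|s|\le s_*$. Let $\pi_s$ be the law with density proportional to $e^{sx}\cosh^{-2\alpha}(x/2)$. It is the law of the logarithm of a ratio of independent gamma variables of shapes $\alpha+s$ and $\alpha-s$. Its mean $\mu(s)$ is odd in $s$, and $\mu'(s)\asymp1$.

Extend the multipliers periodically to $\mathbb Z$. Let $\psi^s$ be a positive solution of (1), defined at all times, with
$$
\psi^s_{i+L}=e^{L\mu(s)}\psi^s_i .
$$
On such sequences, $L$ steps of (1) act as a strictly positive matrix. By Birkhoff's contraction theorem, $\psi^s$ exists and is unique up to a factor. Its direction is the limit of positive data started in the remote past, so it depends only on earlier multipliers. In particular $\psi^0=g_1$.

Put
$$
X^s_i=\ln(\psi^s_i/\psi^s_{i-1}),\qquad p_i=(1+e^{X^s_i})^{-1},\qquad q_i=1-p_i .
$$
At each time define the dual multipliers and a difference operator by
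$$
\tilde a_i=p_ia_i+q_{i-1}a_{i-1},\qquad
(D^sw)_i=p_iw_i-q_iw_{i-1}=p_i\psi^s_i\left(\frac{w_i}{\psi^s_i}-\frac{w_{i-1}}{\psi^s_{i-1}}\right).\tag{3}
$$
A tilde marks objects of the lattice with multipliers $\tilde a$. Note that $\|D^sw\|\le\|w\|$ for periodic $w$.

For positive solutions, the next lemma is a periodic form of the Burke property [10]; see Ref. [13] for periodic joint laws. What we add is its action on the sign-changing LVs.

**Lemma 2.** *(i) $X^s(t)$ has the law of $L$ independent $\pi_s$ variables conditioned to have sum $L\mu(s)$.*

*(ii) The field $\tilde a$ has the same law as $a$, and its values before time $t$ are independent of $X^s(t)$.*

*(iii) With suitable normalizations, $D^sg_n=\tilde g_n$ for $n\ge2$, and $D^s\psi^{s'}=\mathrm{sgn}(s'-s)\,\tilde\psi^{s'}$ for $s'\ne s$. In particular, $X^s_i$ increases with $s$.*

*Proof.* Equation (1) gives
$$
e^{X_i(t+1)}=\frac{q_{i-1}a_{i-1}}{p_ia_i}.
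$$
Suppose first that the $X_i(t)$ are independent with law $\pi_s$. By the beta-gamma algebra, all the $p_ia_i$ and $q_ia_i$ are independent gamma variables, of shapes $\alpha-s$ and $\alpha+s$. The ratio of two independent gamma variables is independent of their sum. So $X(t+1)$ has the same law as $X(t)$ and is independent of $\tilde a(t)$, which has the law of $a(t)$.

Iterate this, and condition on the conserved sum $\sum_iX_i$. The conditional laws depend continuously on its value, so we may fix it at $L\mu(s)$. Sending the initial time to $-\infty$ proves (i) and (ii).

Next, $p_i(t+1)=p_ia_i/\tilde a_i$ and $q_i(t+1)=q_{i-1}a_{i-1}/\tilde a_i$. For any solution $w$,
$$
\tilde a_i\,(D^sw)_i(t+1)=p_i(w_i+w_{i-1})-q_{i-1}(w_{i-1}+w_{i-2})=(D^sw)_i+(D^sw)_{i-1}.
$$
Thus $D^sw$ solves the dual equation. The solution $D^sg_n$ is nonzero and inherits the bounds (2). The dual lattice has the same LEs, so this solution is $\tilde g_n$.

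Finally, a ratio $u=w/\psi^s$ evolves by averaging: $u_i(t+1)=p_iu_{i-1}+q_iu_i$. This preserves monotonicity in $i$. Starting from exponential data in the remote past, we find that $\psi^{s'}/\psi^s$ is monotone. So $\mathrm{sgn}(s'-s)D^s\psi^{s'}$ is a nonnegative, nonzero dual solution at all times. It is then positive, and it equals $\tilde\psi^{s'}$ by uniqueness. ∎

Three elementary facts will be used repeatedly.

**(H)** Any $(L+1)/2$ consecutive $X^s_i$ have a joint density at most $C$ times that of independent $\pi_s$ variables. Indeed, the ratio of densities is a value of the density of a sum of $(L-1)/2$ terms, divided by the density of a sum of $L$ terms at its mean. A log-concave density with standard deviation $\sigma$ is at most $C/\sigma$ everywhere and at least $c/\sigma$ at its mean.

**(K)** A random walk with drift $-d<0$ and step variance $\sigma^2$ has expected maximum at most $\sigma^2/(2d)$ (Kingman's bound [14]). By (H), applied to each half of the ring, a bound $C/d$ holds for our bridges too.

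**(Z)** If $A$ and $A'$ have the same law and $A-A'$ is bounded below by an integrable variable, then $\mathbb E(A-A')=0$. To see this, truncate both variables at $\pm k$ and let $k\to\infty$.

***Nodes of Lyapunov vectors.–*** From now on we write $g,h,\eta$ for $g_n,h_n,\eta_n$. Label the nodes $b_j$ in increasing order, with $b_{j+m}=b_j+L$. Then $g$ has constant sign on $I_j=[b_j,b_{j+1})$.

Fix $s$, and let $u=g/\psi^s$ and $\tilde g=D^sg$. By (3), $\tilde g$ has opposite signs at $b_j$ and $b_{j+1}$. By Lemmas 1 and 2 it has only $m$ sign changes per period, so it has exactly one in between. Hence $|u|$ increases on $I_j$ up to a single peak $c^s_j$ and then decreases. The intervals of constant sign of $\tilde g$ are $\tilde I_j=(c^s_j,c^s_{j+1}]$.

The peak $c_j^s$ is nonincreasing in $s$. Let
$$
U^s=\sum_{j=1}^m(c^s_j+1-b_j)
$$
be the total length of the rising stretches. The next inequality is the main step of the proof.

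**Lemma 3.** *Let $-s_*\le s'<s\le s_*$, and put $\phi=\psi^{s'}$ and $\tilde\phi=-D^s\phi$. Define $M_j=\max_{I_j}|g|/\phi$ and $\tilde M_j=\max_{\tilde I_j}|\tilde g|/\tilde\phi$. Then $\tilde M_j\ge M_j$, and*
$$
\mathbb E\Big[\sum_{j=1}^m\ln\frac{\tilde M_j}{M_j}+\mu(s')\,U^s\Big]\le\frac{Cm}{s-s'}.\tag{4}
$$

*Proof.* The ratio $v=\phi/\psi^s$ decreases to zero as $i\to\infty$. By (3),
$$
|u_k-u_{k-1}|\le\tilde M_j\,(v_{k-1}-v_k),\qquad k\in\tilde I_j .\tag{5}
$$
Let $i\in I_j$ with $i\ge c_j^s$. Summing (5) over $i<k\le b_{j+1}$, where $u$ has changed sign, gives $|u_i|\le\tilde M_jv_i$. The bound extends to $i<c_j^s$, because there $|u|$ is smaller than at the peak and $v$ is larger. So $M_j\le\tilde M_j$.

Now consider
$$
\Phi=\sum_{j=1}^m\big[\ln M_j+\mu(s')b_j\big]-m\ln\|g\|+\frac mL\sum_{i=1}^L\big[\ln\phi_i-\mu(s')i\big].
$$
It does not depend on the normalizations of $g$ and $\phi$, or on which node is labeled first. It is therefore a function of the multipliers alone. By Lemma 2, its dual $\tilde\Phi$ has the same law. Since $\tilde I_j$ starts at $c_j^s+1$,
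$$
\tilde\Phi-\Phi=\sum_{j=1}^m\ln\frac{\tilde M_j}{M_j}+\mu(s')U^s+m\ln\frac{\|g\|}{\|\tilde g\|}-\frac mL\sum_{i=1}^L\ln\frac{\phi_i}{\tilde\phi_i}.
$$
The third term is nonnegative. By (Z) and translation invariance, it suffices to show that $\mathbb E\ln^+(\phi_0/\tilde\phi_0)\le C/d$, where $d=\mu(s)-\mu(s')$.

Summing the increments of $v$ gives
$$
\frac{\phi_0}{\tilde\phi_0}=\sum_{k\ge1}\frac{e^{Y_k}}{p_k}\le e^{\max_{k\ge0}(Y_k+kd/2)}\sum_{k\ge1}\frac{e^{-kd/2}}{p_k},
\qquad Y_k=\sum_{i=1}^k(\tilde X^{s'}_i-X^s_i).
$$
By Lemma 2, $Y$ is a difference of independent bridges with $Y_{k+L}=Y_k-Ld$. The maximum is attained in the first period, and its mean is at most $C/d$ by (K).

For $\beta=\min(1,\alpha/4)$ we have $\mathbb Ep_k^{-\beta}\le C$. The $\beta$th power of the last sum therefore has mean at most $C/d$. By Jensen's inequality, the positive part of its logarithm has mean at most $C/d$ as well. ∎

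For $s>0$, taking $s'=s/2$ in (4) gives $\mathbb EU^s\le Cm/s^2$.

Let $B_s$ be the set of bonds in the arcs $(c^{-s}_j,c^s_{j+1}]$. There is one arc around each node, and $B_s$ shrinks as $s$ grows. By reflection symmetry, its mean length per period is at most $2\mathbb EU^s$. Hence, for an interval $J$ of at most $s^{-2}$ bonds,
$$
\mathbb P(J\cap B_s\ne\emptyset)\le\frac C{\ell s^2}.\tag{6}
$$
A bond $i\notin B_s$ is not a node, and $h(i)-h(i-1)$ lies between $X_i^{-s}$ and $X_i^s$. So does $X_i^0$. Therefore
$$
|\eta(i)-\eta(i-1)|\le\Xi^s_i:=X^s_i-X^{-s}_i,\qquad i\notin B_s .\tag{7}
$$

We also have to exclude large jumps at the nodes. Let $B=B_{s_*}$, and call the sites of the intervals $[c_j^{s_*},c_j^{-s_*}]$ *core sites*. Put $e_i=|\eta(i)-\eta(i-1)|$ for $i\notin B$, and $e_i=0$ for $i\in B$.

**Lemma 4.** *There is a stationary periodic sequence $\omega_i\ge0$ with $\mathbb E\omega_0\le\mathbb Ee_0+C\ell^{-3/4}$ such that*
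$$
\eta(y)-\eta(x)\le\sum_{x<i\le y}\omega_i
$$
*for every core site $x$ and every $y>x$. The mirror statement holds for $y<x$.*

*Proof.* Apply Lemma 3 with $s=s_*$ and $s'=-s_*$. The variables $\sigma_j=\ln(\tilde M_j/M_j)\ge0$ satisfy
$$
\mathbb E\sum_{j=1}^m\sigma_j\le Cm+\mu(s_*)\,\mathbb EU^{s_*}\le Cm .
$$
The maximum $M_j$ is attained at $x_j=c_j^{-s_*}$. We claim that $|u_k|\le e^{\sigma_j}|u_{x_j}|$ on the arc $x_j<k\le c^{s_*}_{j+1}$. Before the node this holds because $|u|$ decreases. From the node on, summing (5) from $b_{j+1}$ to $k$ gives
$$
|u_k|\le\tilde M_jv_{x_j}=e^{\sigma_j}|u_{x_j}| .
$$
Consequently, on the arc,
$$
\eta(k)-\eta(x_j)\le\sigma_j+\sum_{x_j<i\le k}\Xi_i^{s_*}.
$$
Take $\omega_i=e_i$ off $B$ and $\omega_i=\Xi_i^{s_*}$ on $B$, and add $\sigma_j$ on the first bond of the $j$th arc. Hölder's inequality and (6) give $\mathbb E[\Xi_0^{s_*};0\in B]\le C\ell^{-3/4}$. ∎

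***Short-scale structure.–*** The right side of (7) behaves like the increments of the running maximum of a random walk. The next lemma makes this precise.

**Lemma 5.** *Let $0<s\le s_*$, $\delta\le1$ and $1\le r\le s^{-2}\le L/2$. Let $Z$ be the sum of $\Xi^s_i$ over a window of $r$ bonds. In a block of $K=\lfloor1/(rs^2)\rfloor$ consecutive windows, let $N$ count those with $Z>\delta$. Then*
$$
\|Z\|_4\le C\sqrt r,\qquad \mathbb EZ^2\le Csr^{3/2},\qquad \|N\|_4\le C_\delta\sqrt K,
$$
$$
\mathbb E\min(\Xi_0^s,\delta)\le Cs\,\delta\ln(2/\delta).
$$
*Only $C_\delta$ depends on $\delta$.*

*Proof.* Apply Lemma 2 to $D^{-s}$. After normalization, the increasing positive sequence $v=\psi^s/\psi^{-s}$ has increments $e^{Y_i}/p_i$, where $Y_0=0$ and $Y$ has steps $\tilde X_i^s-X_i^{-s}$. In particular $v_k\ge\max_{i\le k}e^{Y_i}$.

The $j$th window is $(k,k+r]$ with $k=(j-1)r$. For it,
$$
Z=\ln\frac{v_{k+r}}{v_k}\le\ln(1+Qe^{-\rho}),\qquad
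Q=\sum_{k<i\le k+r}\frac{e^{Y_i-Y_k}}{p_i},\qquad
\rho=\max_{0\le i\le k}Y_i-Y_k .\tag{8}
$$
This upper bound involves only steps inside the block. By (H) we may treat them as independent, each a sum of two independent $\pi_s$ variables. Then $Q$ is independent of $\rho$. Since the drift over a window is at most $Csr\le C\sqrt r$, Doob's inequality gives $\|\ln(1+Q)\|_4\le C\sqrt r$. This proves the first bound.

We claim that, for $1\le k\le s^{-2}$ and $y\ge0$,
$$
\mathbb P(\rho\le y)=\mathbb P\Big(\min_{i\le k}Y_i\ge-y\Big)\le\frac{C(1+y)}{\sqrt k}.\tag{9}
$$
Bounded $k$ needs no proof. The steps increase stochastically with $s$, so we may take $s=k^{-1/2}$ and extend the independent walk to all times. Then $e^{-2sY_i}$ is a martingale.

The steps are log-concave, so the overshoot below any level has a uniformly bounded exponential tail. Optional stopping then gives $\mathbb P(\inf_iY_i\ge-y)\le Cs(1+y)$.

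On the other hand, $Y_k\ge\sqrt k$ with probability at least $c$. By Doob's inequality, the walk later drops by more than $\sqrt k$ with probability at most $e^{-2}$. So the event that $Y_i\ge0$ for all $i\ge k$ has probability at least $c$. This event and the one in (9) are both increasing in the steps, and their intersection implies $\inf_iY_i\ge-y$. Harris's inequality proves (9).

By (9), every nonincreasing integrable $f\ge0$ satisfies
$$
\mathbb Ef(\rho)\le Ck^{-1/2}\Big[f(0)+\int_0^\infty f\Big].
$$
Apply this conditionally on $Q$. Writing $Z'$ for the upper bound in (8), we obtain
$$
\mathbb P(Z'>\delta)\le C_\delta j^{-1/2},\qquad \mathbb EZ'^2\le Crj^{-1/2},
$$
and, when $r=1$, $\mathbb E\min(Z',\delta)\le C\delta\ln(2/\delta)j^{-1/2}$. For $j=1$ these bounds are immediate. Taking $j=K$ and using translation invariance proves the second and fourth claims.

For the third, consider windows $j_1<\dots<j_q$ and put $j_0=0$. In (8), restart the maximum for window $j_l$ at the end of window $j_{l-1}$. This only increases the upper bounds, and it makes them independent. So all these windows have $Z>\delta$ with probability at most $C\prod_lC_\delta(j_l-j_{l-1})^{-1/2}$. Summing over $q\le4$ and over the windows gives $\mathbb EN^4\le C_\delta K^2$. ∎

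We can now prove the upper bound in (a). It is trivial for bounded $\ell$, so let $\ell>s_*^{-2}$. Use the scales $s_k=2^k\ell^{-1/2}$, $k\ge0$, while they are below $s_*$, followed by $s_*$ itself.

Take the last scale not exceeding $r^{-1/2}$. By (6), the window meets the corresponding set $B_s$ with probability at most $Cr/\ell$. Otherwise, let $k$ be the first index for which the window avoids $B_{s_k}$. By (7), the window then has no node, and the total variation of $\eta$ is at most the sum $Z$ at scale $s_k$.

If $k\ge1$, the window meets $B_{s_{k-1}}$. By (6), a given block of $K=\lfloor1/(rs_k^2)\rfloor$ windows does so with probability at most $C4^{-k}$. Average over the $K$ positions of the window in a block and use Hölder's inequality. The probability that the index is $k$ and $Z>\delta$ is at most
$$
K^{-1}\|N\|_4\,(C4^{-k})^{3/4}\le C_\delta\,2^{-k/2}\sqrt{r/\ell}.
$$
The same bound holds for $k=0$. Summing over $k$ proves the upper bound in (a).

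Repeat this argument for a single bond, replacing $N$ by the sum of $\Xi^{s_k}$ over a block of $\lfloor s_k^{-2}\rfloor$ bonds. That sum has $L^4$ norm at most $C/s_k$, so scale $k$ contributes at most $C2^{-k/2}\ell^{-1/2}$ to $\mathbb Ee_0$. With Lemma 4, we get
$$
\mathbb E[e_0;\,0\in B_{s_k}]\le C2^{-k/2}\ell^{-1/2},\qquad \mathbb Ee_0+\mathbb E\omega_0\le C\ell^{-1/2}.\tag{10}
$$

***Long-scale structure.–*** We now take the dual lattice with $s=0$. By Lemma 2, this replaces $g_1$ by an independent copy. We show that it changes $h$ only by an amount of order $\sqrt\ell$. To avoid the dips at the nodes we use the envelope
$$
H(i)=\max_k\,[h(k)-|k-i|].
$$

**Lemma 6.** *With $\tilde g=D^0g$,*
$$
\mathbb E|H(0)-\tilde H(0)|\le C\sqrt\ell,\qquad \mathbb P\big(H(0)-h(0)>\sqrt\ell\,\big)\le C\ell^{-1/2}.
$$

*Proof.* Let $O_j$ be the oscillation of $h_1$ on $[b_j,b_{j+1}]$. By (3), with $\psi=g_1$ and $u=g/\psi$,
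$$
|u_k-u_{k-1}|=|\tilde g_k|\,(1/\psi_k+1/\psi_{k-1}).
$$
Summing over $c_j^0<k\le b_{j+1}$ bounds the peak of $|u|$ on $I_j$. Hence
$$
\max_{I_j}|g|\le2|I_j|\,e^{O_j}\max_{\tilde I_j}|\tilde g| .
$$
Apply (Z) to $\sum_{j=1}^m\ln\max_{I_j}|g|-m\ln\|g\|$ and its dual. By concavity of the logarithm,
$$
m\,\mathbb E\ln\frac{\|g\|}{\|\tilde g\|}\le\mathbb E\sum_{j=1}^mO_j+m\ln\frac{2L}m .
$$

Divide the ring into $m$ fixed blocks of at most $\lceil L/m\rceil$ bonds. The block ends and the nodes cut it into at most $2m$ pieces. Let $V_l^3$ be the supremum, over partitions of block $l$, of the sum of the cubed absolute increments of $h_1$. Hölder's inequality gives
$$
\sum_jO_j\le(2m)^{2/3}\Big(\sum_lV_l^3\Big)^{1/3}.
$$
Lépingle's inequality [15] bounds $\mathbb EV^3$, for a martingale, by a constant times the third absolute moment of its final value. With (H), this gives $\mathbb EV_l^3\le C\ell^{3/2}$. Therefore $\mathbb E\ln(\|g\|/\|\tilde g\|)\le C\sqrt\ell$.

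The variable $H(0)-\ln\|g\|$ is bounded and has the same law as its dual, so $\mathbb E[H(0)-\tilde H(0)]\le C\sqrt\ell$. Also $\tilde H\le H+1$, because $|\tilde g_k|\le\max(|g_k|,|g_{k-1}|)$. This proves the first claim.

By (6), the origin is a core site except with probability $C/\ell$. In that case Lemma 4 gives, for $y>0$,
$$
h(y)-h(0)-y\le\big[h_1(y)-h_1(0)-y/2\big]+\sum_{i=1}^y(\omega_i-1/2).
$$
By the maximal ergodic inequality and (10), the last sum is nonpositive for all $y$, except with probability $2\mathbb E\omega_0\le C\ell^{-1/2}$. By (K), the maximum of the bracket has bounded mean. Markov's inequality and reflection give the second claim. ∎

To prove (c), iterate the duality, and mark the $k$th lattice with a superscript $(k)$. All later first vectors depend only on the past of the next lattice. So, by Lemma 2(ii), the directions of $g_1^{(0)},g_1^{(1)},\dots$ are independent. Put
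$$
P_k=\frac{H^{(k)}(r)-H^{(k)}(0)}y,\qquad G_k=G(g_1^{(k)})-\mathbb EG .
$$
The law of $(P_k,G_k)$ does not depend on $k$, and Lemma 6 gives $\mathbb E|P_k-P_0|\le Ck\sqrt\ell/y$. Thus, for every integer $K\ge1$,
$$
|\mathbb EF(P_0)G_0|=\Big|\frac1K\sum_{k<K}\mathbb EF(P_k)G_k\Big|
\le\mathbb E\Big|\frac1K\sum_{k<K}G_k\Big|+\frac{CK\sqrt\ell}y
\le\frac1{\sqrt K}+\frac{CK\sqrt\ell}y .
$$
Choose $K=\lceil(y/\sqrt\ell)^{2/3}\rceil$. By Lemma 6, replacing $H$ by $h$ costs at most $C\sqrt\ell/y+C\ell^{-1/2}$. This proves the covariance bound.

For the last claim of (c), let $W=\tilde h_1-h_1$, and let $\Delta$ denote the increment from $0$ to $r$. Then
$$
\Delta W=\Delta\eta-\Delta\tilde\eta-\Delta(h-\tilde h).
$$
By (H), the density of $\Delta W$ is at most $C/\sqrt r$. So $|\Delta W|>3c\sqrt r$ with probability at least $7/8$, for a small fixed $c$.

By Lemma 6, $|\Delta(h-\tilde h)|\le c\sqrt r$ with probability at least $7/8$, once $\ell$ and $r/\ell$ are large enough. Hence one of $|\Delta\eta|$ and $|\Delta\tilde\eta|$ exceeds $c\sqrt r$ with probability at least $3/4$. The two have the same law, which completes the proof of (c).

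***Plateau statistics.–*** The remaining lower bounds rest on the sharpness of (10).

**Lemma 7.** *There is $\ell_0$ such that $\mathbb Ee_0\ge c\,\ell^{-1/2}$ whenever $\ell\ge\ell_0$.*

*Proof.* By Lemma 4, it suffices to prove this for $\omega_0$.

If $n$ exceeds a suitable constant $n_0$, the last claim of (c) applies with some $r\asymp\ell$. By reflection, $\eta(r)-\eta(0)>c\sqrt r$ with probability at least $3/16$. Lemma 4 then gives
$$
r\,\mathbb E\omega_0\ge c\sqrt r\,(3/16-C/\ell),
$$
as required.

Now fix $2\le n\le n_0$, and suppose that $\sqrt L\,\mathbb E\omega_0\to0$ along a sequence $L\to\infty$. The estimates that follow hold in probability. The sum of $\omega$ around the ring is $o(\sqrt L)$. By Lemma 4 there is a level $\eta^*$ such that $\eta\le\eta^*+o(\sqrt L)$ everywhere, with equality on the core sites. By (6), $B$ has $O(1)$ bonds. The same holds in the dual lattice, with a level $\tilde\eta^*$.

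For $u=g/g_1$, Eq. (3) reads
$$
|u_k-u_{k-1}|=e^{\tilde\eta(k)+W(k)}/p_k .\tag{11}
$$
All steps of $W$ and all $\ln(1/p_k)$ are $O(\ln L)$. Every site is within $O(1)$ of a dual core site. Evaluating (11) at those sites gives
$$
\max W\le\eta^*-\tilde\eta^*+o(\sqrt L).
$$

Across each arc of $B$, the ratio $u$ changes sign, starting from the magnitude $e^{\eta^*+o(\sqrt L)}$. By (11), each arc therefore contains a point where $W\ge\eta^*-\tilde\eta^*-o(\sqrt L)$.

After diffusive rescaling, $W$ converges to a Brownian bridge, which has a unique maximizer on the circle. So all nodes of $g$ lie within $o(L)$ of the maximizer of $h_1^{(1)}-h_1^{(0)}$. Likewise, all nodes of $\tilde g$ lie within $o(L)$ of the maximizer of $h_1^{(2)}-h_1^{(1)}$.

The two sets of nodes interlace and $m\ge2$, so the two maximizers are within $o(L)$ of each other. But the three surfaces converge to independent Brownian bridges. Their joint law has full support, so these maximizers are far apart with positive probability. This is a contradiction. ∎

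We finish the proof of (a). By (10) and Lemma 7, we can fix $k$, independently of $n$ and $L$, so that $B_{s_k}$ carries at most one third of $\mathbb Ee_0$. Put $s=s_k\asymp\ell^{-1/2}$, enlarging $\ell_0$ so that $s<s_*$.

By (7) and Lemma 5, the bonds outside $B_s$ with $e_i\le\delta$ contribute at most $Cs\,\delta\ln(2/\delta)$ to $\mathbb Ee_0$. Choose $\delta_0$ so that this is at most another third. For $r\le s^{-2}$, the variable
$$
\Gamma=\sum_{i=1}^re_i\,\mathbf 1\{i\notin B_s,\ e_i>\delta\}
$$
then satisfies $\mathbb E\Gamma\ge cr/\sqrt\ell$. Since $\Gamma\le Z$, it also satisfies $\mathbb E\Gamma^2\le Cr^{3/2}/\sqrt\ell$. By the Cauchy-Schwarz inequality,
$$
\Pi(r)\ge\mathbb P(\Gamma>0)\ge\frac{(\mathbb E\Gamma)^2}{\mathbb E\Gamma^2}\ge c\sqrt{r/\ell}.
$$
Monotonicity of $\Pi$ extends this to $r\le\ell$. For $\ell<\ell_0$, the nodes alone give $\Pi(r)\ge m/L\ge c$. This proves (a).

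For (b), translation invariance gives $\nu(r)=\Pi(r)-\Pi(r-1)$, and $\nu$ is nonincreasing. For every integer $A>1$ it follows that
$$
\frac{\Pi(Ar)-\Pi(r)}{Ar}\le\nu(r)\le\frac{\Pi(r)}r .
$$
Take $A$ to be a large constant and use (a). Then $\nu(r)\asymp(r\ell)^{-1/2}$ for $r\le\ell/A$. Moreover $\nu(r)\le1/r$ for all $r$, and $\nu(1)=\Pi(1)\asymp\ell^{-1/2}$. This proves (b) and completes the proof of the theorem.

***Remarks and outlook.–*** For the lattice (1), the piecewise-KPZ picture is now a theorem. It holds for fixed $n$ and also for $n$ growing with $L$. The exponents compare with the earlier measurements as follows.

| Exponent | Simulations [3] | Lattice (1) |
|---|---|---|
| Plateau lengths, $\gamma$ | $1.28\pm0.10$ | $3/2$ |
| Cut-off, $\chi$ | $1.29\pm0.2$ | $1$ |
| Mean plateau length | $0.75\pm0.2$ | $1/2$ |
| Crossover length, $\theta$ | $0.9\pm0.1$ | $1$ |

Here $\gamma$ is read from the cumulative distribution, and $\theta$ from the real-space crossover between (a) and (c). Reference [3] suggested linking the crossover length to the mean plateau length. In the present model they are different scales. The crossover length matches the cut-off, and the mean plateau length is its square root.

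Two limitations should be kept in mind. First, the proof uses independent, positive, inverse-gamma multipliers. That the same exponents govern deterministic lattices is a universality hypothesis, which we have not proved. If it holds, the measured values are finite-size estimates of those in the last column.

Second, part (c) shows that $h_n$ decouples from $h_1$ beyond $L/n$, but it does not determine how rough $h_n$ is there. The long-wavelength law $k^{-1.2}$ and the dynamic exponents reported in Ref. [3] are not derived here.
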